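\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\ten}{\otimes_A}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\one}{\boldsymbol1}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Flat quantum Riemannian geometries over $\F_2$ and parity cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We call a finite connected graph a parity cube when any two distinct vertices have an even number of common neighbours and any three vertices have an odd number of medians. We show that, polygons aside, the connected graphs carrying a flat quantum Riemannian geometry (QRG) over $\F_2$ with calculus $\Omega_{\min}$ are exactly the quotients of parity cubes by groups whose nonidentity elements move no vertex a distance $0,1,2$ or $4$. Such a geometry therefore has a finite fundamental group and an integer dimension $m$, and all triple intersection numbers of its universal cover agree modulo two with those of the $m$-cube. We list the geometries with $m\le4$, where the parity cubes with $m=4$ come from arbitrary orthogonal matrices of even size over $\F_2$, and we construct infinitely many indecomposable ones in every higher dimension. There are $2^{\Theta(n^2)}$ flat QRGs on $n$ vertices when $4\mid n$. We extend Majid's conjecture on flat geometries of odd order from $n<17$ to $n<121$, and we prove his conjecture on the asymptotic number of $*$-preserving quantum Levi-Civita connections.
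\end{abstract}

\maketitle

\section{Introduction}

In quantum Riemannian geometry (QRG) \cite{BegMa}, a graph is treated as a space in its own right, with the arrows as a basis of 1-forms, and one asks for a quantum Levi-Civita connection (QLC) and its curvature \cite{Ma:gra}. Over $\F_2$ and for the calculus $\Omega_{\min}$, Majid \cite{Ma} has recently found all QLCs. They come in two types, carried by the Eulerian graphs and by the \emph{co-Eulerian} ones, in which distinct vertices have an even number of common neighbours.

The next question for any Riemannian theory is what its flat spaces are. Classically they are the quotients of Euclidean space, by the Killing--Hopf theorem. Over $\F_2$, the flat Eulerian geometries live on polygons \cite[Theorem~4.1]{Ma}, but the co-Eulerian case was left open. It was shown there that the graph is covered by a hypercube $Q_m$ if no codegree exceeds two. Beyond this, the complete graphs of even order are flat, and a computer search found three further examples on twelve vertices.

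We prove a Killing--Hopf theorem with no restriction on the codegrees. A \emph{median} of three vertices is a vertex lying on a shortest path between each two of them. We call a finite connected co-Eulerian graph a \emph{parity cube} if every triple has an odd number of medians, and we call its diameter its \emph{dimension}. Our main results (Theorems~\ref{thm:cube}, \ref{thm:main}, \ref{thm:four} and~\ref{thm:halve}) are:
\begin{enumerate}
\item The connected flat co-Eulerian geometries are exactly the quotients $Y/\Gamma$, where $Y$ is a parity cube and no nonidentity element of $\Gamma\le\Aut(Y)$ moves a vertex a distance $0,1,2$ or $4$. The geometry determines $Y$ and the conjugacy class of $\Gamma$.
\item In a parity cube of dimension $m$, the number of vertices at prescribed distances from any three given vertices has the same parity as in $Q_m$. This property characterises parity cubes.
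\item The geometries of dimension at most four form an explicit list. In dimension four they are built from orthogonal matrices over $\F_2$.
\item In every dimension $m\ge3$ there are infinitely many parity cubes that are not Cartesian products.
\end{enumerate}

Thus flatness, a local condition, forces the universal cover to be finite and to have the three-point geometry of a cube modulo two. Unlike Euclidean space, this cover is far from unique. Every co-Eulerian graph with odd degrees, however curved, is an induced subgraph of a flat one of twice the order. As a result there are $2^{\Theta(n^2)}$ flat geometries of order $n$ when $4\mid n$ (Proposition~\ref{prop:many}), although there are at most five at each order in the computed range $n\le13$ \cite[Table~2]{Ma}. For $m\ge5$ we characterise the parity cubes and construct large families, but we do not list them.

We also address the two numbered conjectures of \cite{Ma}. Conjecture~4.7 there asserts that only polygons are flat at odd order, and was known for $n<17$ and for certain Cayley graphs. We do not settle it in general. We prove it for $n<121$, in every dimension other than $16,24,32,\ldots$, and for all quotients of the parity cubes constructed here (Theorem~\ref{thm:odd}). Conjecture~6.6 asserts that there are asymptotically two $*$-preserving QLCs per connected Eulerian graph. We prove this in full, together with the suggestion in \cite{Ma} that almost all QLCs are $*$-preserving (Theorem~\ref{thm:star}).

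Our results have antecedents in metric graph theory. Item (2) is a mod two counterpart of Mulder's theorem that a finite regular graph with unique medians is a hypercube \cite{Mul}. Coverings by cubes for codegree two go back to the theory of rectagraphs \cite[\S4.3]{BCN}, and local-to-global theorems for square complexes are developed in \cite{CCHO}. Bipartite distance-regular graphs whose triple intersection numbers obey exact, rather than mod two, conditions were classified by Nomura \cite{Nom}. They include hypercubes, complete bipartite graphs minus a perfect matching and Hadamard graphs, all of which reappear below. The graphs of Sections~\ref{sec:four} and~\ref{sec:higher} are close to triangle-free graphs of Albert and Cherlin and of Erd\H os and Pach, respectively, for which see Even-Zohar and Linial \cite{EL}. There one needs only the existence of common neighbours, whereas we need their parity.

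\section{Preliminaries on flat graph QRGs}

Graphs are simple and, unless we say otherwise, connected with at least two vertices. A graph $G$ carrying a QRG is finite, but its covers are at first only locally finite. We write $N(x)$ for the set of neighbours of $x$ and $A_{xy}\in\F_2$ for the adjacency coefficients.

\subsection{The flatness equation}
Let $A$ be the algebra of $\F_2$-valued functions on the vertices of $G$. The space $\Omega^1$ has a basis $\omega_{xy}$ indexed by arrows, and $\Omega_{\min}$ has the relations $\sum_{y\in N(x)\cap N(z)}\omega_{xy}\wedge\omega_{yz}=0$ for all $x,z$. The metric is unique. If $G$ is co-Eulerian, its \emph{inner co-Eulerian} QLC is
\[
 \nabla\omega=\theta\ten\omega+\sigma_1(\omega\ten\theta),\qquad
 \sigma_1(\omega_{xy}\ten\omega_{yz})=\omega_{xy}\ten\omega_{yz}
 +(1+\delta_{xz})\!\!\sum_{v\in N(x)\cap N(z)}\!\!\omega_{xv}\ten\omega_{vz},
\]
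where $\theta$ is the sum of all arrows. By \cite[Theorems~3.2 and~4.1]{Ma}, a flat QLC is either this connection or an Eulerian one on a cycle.

For an edge $xv$, parallel transport $P_{xv}:\F_2^{N(x)}\to\F_2^{N(v)}$ has entries
\begin{equation}\label{eq:P}
 (P_{xv})_{zy}=\delta_{vy}+(1+\delta_{xz})A_{yz}.
\end{equation}
By \cite[(4.1)]{Ma}, the curvature is
$R_\nabla(\omega_{xy})=\sum_{v,b,c}(P_{vb}P_{xv})_{cy}\,\omega_{xv}\wedge\omega_{vb}\ten\omega_{bc}$.
It vanishes if and only if
\begin{equation}\label{eq:flat}
 P_{vb}P_{xv}\text{ is independent of }v\in N(x)\cap N(b),\text{ for all }x,b\text{ including }b=x.
\end{equation}
A locally finite co-Eulerian graph obeying \eqref{eq:flat} will be called \emph{flat co-Eulerian}. Note that $P_{vx}=P_{xv}^T$ and that $P_{vx}P_{xv}$ fixes the basis vector $v$. As observed in \cite[Proposition~4.4]{Ma}, the case $b=x$ then gives $P_{xv}^TP_{xv}=I$ for every arrow. Hence the $P_{xv}$ are orthogonal matrices and the graph is regular.

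\subsection{Medians and coverings}
Let $\partial$ be the graph distance and put
\[
 [x,y]=\{w:\partial(x,w)+\partial(w,y)=\partial(x,y)\},\qquad
 (x|y)_w=\tfrac12\bigl(\partial(x,w)+\partial(y,w)-\partial(x,y)\bigr),
\]
\[
 N_x(w)=\{v\in N(w):\partial(x,v)=\partial(x,w)-1\}.
\]
The medians of $x,y,z$ are the elements of $[x,y]\cap[x,z]$ at distance $(y|z)_x$ from $x$. A graph is \emph{modular} if every triple has a median. The \emph{triple intersection number} $p_{ijk}(x,y,z)$ counts the vertices at distances $i,j,k$ from $x,y,z$ respectively.

Attach a 2-cell to each 4-cycle of $G$. We write $\pi(G)$ for the fundamental group of this complex and $\widetilde G$ for the 1-skeleton of its universal cover. We call $G$ \emph{simply connected} if $\pi(G)=1$. The next lemma is standard; see \cite{CCHO}.

\begin{lemma}\label{lem:modular}
A modular graph is bipartite and simply connected.
\end{lemma}
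\begin{proof}
If $yz$ is an edge, a median of $x,y,z$ is $y$ or $z$. Thus $\partial(x,y)\ne\partial(x,z)$, and the graph is bipartite. On a nontrivial closed walk based at $x$, let $w$ be farthest from $x$, preceded by $v$ and followed by $v'$. If $v=v'$, cancel the two steps. Otherwise replace $w$ by a median of $x,v,v'$, which moves the walk across a 4-cycle. Both operations lower the sum of the distances to $x$.
\end{proof}

Call $\Gamma\le\Aut(Y)$ \emph{admissible} if $\partial(x,\gamma x)\notin\{0,1,2,4\}$ for all vertices $x$ and all $1\ne\gamma\in\Gamma$.

\begin{lemma}\label{lem:cover}
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\widetilde G$ is bipartite and simply connected, and $G=\widetilde G/\pi(G)$ with $\pi(G)$ admissible.
\item Let $Y$ be bipartite and $\Gamma$ admissible. Then $Y/\Gamma$ is flat co-Eulerian if and only if $Y$ is. If $Y$ is simply connected, it is the universal cover of $Y/\Gamma$.
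\end{enumerate}
\end{lemma}
\begin{proof}
(i) A closed walk in $\widetilde G$ projects to a null-homotopic one, which has even length. For $\gamma\ne1$, a geodesic from $x$ to $\gamma x$ projects to a closed walk that is not null-homotopic, so its length is not $0,1,2$ or $4$.

(ii) The excluded distances $0,1,2$ make $Y\to Y/\Gamma$ a covering of simple graphs. A lift of a closed walk of length four has its ends at distance $0,2$ or $4$, so it is closed. This gives the last assertion. It also shows that if $x,b$ have a common neighbour, then their common neighbours map bijectively to those of their images. Likewise, the ends of a walk $y,x,v,z$ are adjacent exactly when their images are. The nonzero codegrees, the matrices \eqref{eq:P} and the equations \eqref{eq:flat} are therefore the same in both graphs.
\end{proof}

\section{Classification of flat QRGs over \texorpdfstring{$\F_2$}{F2}}

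In the first two subsections, $Y$ is a simply connected flat co-Eulerian graph of degree $r$, not assumed finite. It is bipartite.

\subsection{The developing map}
Fix a vertex $o$ and let $W=\F_2^{N(o)}$, with its standard form $\langle\ ,\ \rangle$. By \eqref{eq:flat} and simple connectivity, transport along a walk depends only on its ends. Let $e_{xy}\in W$ be the transport to $o$ of the basis vector $y$ of $\F_2^{N(x)}$. For each $x$ the vectors $e_{xy}$ form an orthonormal basis of $W$, and $\langle e_{xy},e_{vz}\rangle=(P_{xv})_{zy}$ when $xv$ is an edge. Reading off the rows of \eqref{eq:P} gives
\begin{equation}\label{eq:square}
 e_{vx}=e_{xv},\qquad
 e_{xv}+e_{vz}=\sum_{y\in N(x)\cap N(z)}e_{xy}\quad\bigl(z\in N(v)\setminus\{x\}\bigr).
\end{equation}
The last sum does not involve $v$, so the edge vectors add to zero round every 4-cycle. Hence there is a map $f:Y\to W$ with $f(x)+f(y)=e_{xy}$ on each edge. The key point is that $f$ detects which way geodesics go.

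\begin{lemma}\label{lem:wall}
For all vertices $x,w$,
\[
 f(x)+f(w)=\sum_{v\in N_x(w)}e_{wv}.
\]
\end{lemma}
\begin{proof}
We use induction on $\partial(x,w)$, the case $w=x$ being trivial. Let $\partial(x,w)=k+1$ and $v\in N_x(w)$. By the formula at $v$, the vector $\phi=f(x)+f(v)$ is orthogonal to $e_{vy}$ whenever $\partial(x,y)=k+1$. In particular $f(x)+f(w)=\phi+e_{wv}$ has product one with $e_{wv}$.

Now let $u\in N(w)\setminus N_x(w)$, so that $\partial(x,u)=k+2$. Every common neighbour of $v$ and $u$ is at distance $k+1$ from $x$. By \eqref{eq:square}, $\phi$ is orthogonal to $e_{vw}+e_{wu}$, and hence to $e_{wu}$. So is $e_{wv}$. Thus $f(x)+f(w)$ has product zero with $e_{wu}$, and we have found all its coordinates in the orthonormal basis at $w$.
\end{proof}

\begin{proposition}[Finiteness and antipodes]\label{prop:finite}
The graph $Y$ has at most $2^r$ vertices. If $m$ is its diameter, there is an involutive automorphism $x\mapsto\bar x$ with
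\begin{equation}\label{eq:antipode}
 \partial(x,w)+\partial(w,\bar x)=m\qquad\text{for all }x,w.
\end{equation}
Moreover, for all $x,y,w$,
\begin{equation}\label{eq:gromov}
 |N_x(w)\cap N_y(w)|\equiv(x|y)_w\pmod2.
\end{equation}
\end{proposition}
\begin{proof}
For $w\ne x$ the set $N_x(w)$ is nonempty, so $f$ is injective by Lemma~\ref{lem:wall}.

The sum of any orthonormal basis is the unique $\vartheta\in W$ with $\langle\vartheta,\xi\rangle=\langle\xi,\xi\rangle$ for all $\xi$. If $N_x(w)=N(w)$ then $f(w)=f(x)+\vartheta$. There is therefore only one such vertex $\bar x$, and $\bar{\bar x}=x$. From any $w$ we can keep moving away from $x$ until we reach $\bar x$, so $w\in[x,\bar x]$. The sum of the four distances between $\{x,\bar x\}$ and $\{y,\bar y\}$ is then both $2\partial(x,\bar x)$ and $2\partial(y,\bar y)$. This proves \eqref{eq:antipode}, which gives $\partial(\bar x,\bar y)=\partial(x,y)$.

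By Lemma~\ref{lem:wall}, the left side of \eqref{eq:gromov} reduces to $\langle f(x)+f(w),f(y)+f(w)\rangle$. Both sides vanish at $y=w$. Replace $y$ by a neighbour $y'$ farther from $w$. The left side changes by
\[
 \langle f(x)+f(y),e_{yy'}\rangle+\langle f(w)+f(y),e_{yy'}\rangle,
\]
which by the same lemma is one if $y'\in N_x(y)$ and zero otherwise. The right side changes by the same amount.
\end{proof}

In particular $|N_x(w)|\equiv\partial(x,w)$ and $r\equiv m\pmod2$. Since $\bar x$ is the only vertex at distance $m$ from $x$, the antipode commutes with every automorphism.

\subsection{Triple intersection numbers}
Fix $x$. Write $|w|=\partial(x,w)$, and write $w\le y$ if $w\in[x,y]$. This is a partial order.

\begin{lemma}\label{lem:pascal}
The number $n_i(y,z)$ of vertices $w\le y,z$ with $|w|=i$ is congruent to $\binom{(y|z)_x}{i}$ modulo two.
\end{lemma}
\begin{proof}
This is clear if $z=x$ or $i=0$. We use induction on $|z|$. Choose $z'\in N_x(z)$ and put
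\[
 \epsilon=(y|z)_x-(y|z')_x=\tfrac12\bigl(1+\partial(y,z')-\partial(y,z)\bigr)\in\{0,1\}.
\]
For $i\ge1$, we count in two ways the edges $w'w$ with
\[
 |w'|=i-1,\qquad w'\le z',\qquad |w|=i,\qquad w\le y,z,\qquad w\not\le z'.
\]
There are $n_i(y,z)-n_i(y,z')$ candidates for $w$. Each has $\partial(w,z')=\partial(w,z)+1$ and hence $(x|z')_w=1$. Its partners $w'$ are the elements of $N_x(w)\cap N_{z'}(w)$, and their number is odd by \eqref{eq:gromov}.

On the other hand, we must have $w'\le y,z'$, so there are $n_{i-1}(y,z')$ candidates for $w'$. The partners of such a $w'$ are the elements of $N_y(w')\cap N_z(w')$ outside the subset $N_y(w')\cap N_{z'}(w')$. By \eqref{eq:gromov}, their number is congruent to $(y|z)_{w'}-(y|z')_{w'}=\epsilon$. Thus
$n_i(y,z)\equiv n_i(y,z')+\epsilon\,n_{i-1}(y,z')$, and Pascal's rule completes the induction.
\end{proof}

For vertices $y,z$ put
\[
 k_{11}=(y|z)_x,\qquad k_{10}=(x|z)_y,\qquad k_{01}=(x|y)_z,\qquad k_{00}=(y|z)_{\bar x}.
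\]
These are nonnegative integers, and their sum is $m$ by \eqref{eq:antipode}. The triple $x,y,z$ therefore has an isometric copy $0,y_0,z_0$ in $Q_m=\{0,1\}^m$, with $k_{ij}$ coordinates in which $y_0$ is $i$ and $z_0$ is $j$. For a $2\times2$ matrix $g$ define a matrix $\rho(g)$, indexed by the vertices of $Y$, by
\[
 \rho(g)_{yz}=g_{00}^{k_{00}}g_{01}^{k_{01}}g_{10}^{k_{10}}g_{11}^{k_{11}},\qquad 0^0=1.
\]
For $Y=Q_m$ this is the tensor power $g^{\otimes m}$.

\begin{proposition}\label{prop:rep}
Over any field of characteristic two, $\rho$ is a representation of $\mathrm{GL}_2$. Consequently, in $\F_2[s,t,u]$,
\begin{equation}\label{eq:triple}
 \sum_{w\in Y}s^{\partial(x,w)}t^{\partial(y,w)}u^{\partial(z,w)}
 =(1+stu)^{k_{00}}(u+st)^{k_{01}}(t+su)^{k_{10}}(s+tu)^{k_{11}}.
\end{equation}
\end{proposition}
\begin{proof}
The matrix $\rho\mat a00b$ is diagonal with entries $a^{m-|y|}b^{|y|}$, and $\rho\mat0110$ is the permutation matrix of the antipode. Replacing $y$ by $\bar y$ exchanges $k_{0j}$ with $k_{1j}$, and replacing $z$ by $\bar z$ exchanges $k_{i0}$ with $k_{i1}$. Hence $\rho(gh)=\rho(g)\rho(h)$ whenever $g$ or $h$ is monomial.

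Put $U_b=\mat1b01$ and $L_a=\mat10a1$. Then $\rho(U_b)_{yz}$ is $b^{\partial(y,z)}$ if $y\le z$ and zero otherwise, and $\rho(L_a)=\rho(U_a)^T$. Lemma~\ref{lem:pascal} gives
\[
 \bigl(\rho(L_a)\rho(U_b)\bigr)_{yz}=\sum_{w\le y,z}a^{|y|-|w|}b^{|z|-|w|}
 =a^{k_{10}}b^{k_{01}}(1+ab)^{k_{11}}=\rho(L_aU_b)_{yz}.
\]
The same lemma, with base point $y$ and the pair $z,z$, gives
$\sum_{w\in[y,z]}b^{\partial(y,w)}c^{\partial(w,z)}=(b+c)^{\partial(y,z)}$.
Hence $\rho(U_b)\rho(U_c)=\rho(U_{b+c})$. Every invertible $g$ has the form $ML_aU_b$ with $M$ monomial, so
\[
 \rho(g)\rho(U_c)=\rho(M)\rho(L_a)\rho(U_{b+c})=\rho(gU_c).
\]
The monomial matrices and the $U_c$ generate $\mathrm{GL}_2$, which proves the first assertion.

Finally, $\rho\mat1tt1$ has entries $t^{\partial(y,w)}$. Over $\F_2(s,t,u)$, apply $\rho$ to
\[
 \mat1tt1\mat100s\mat1uu1=\mat{1+stu}{\;u+st}{t+su}{\;s+tu}
\]
and take the $(y,z)$ entry.
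\end{proof}

\subsection{Parity cubes}

\begin{definition}
A \emph{parity cube} is a finite connected co-Eulerian graph, with at least two vertices, in which every triple of vertices has an odd number of medians. Its \emph{dimension} is its diameter.
\end{definition}

\begin{theorem}[Simply connected flat geometries]\label{thm:cube}
For a connected locally finite graph $Y$ with at least two vertices, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $Y$ is flat co-Eulerian and simply connected;
\item $Y$ is finite, of diameter $m$ say, and every triple in $Y$ has an isometric copy in $Q_m$ with the same numbers $p_{ijk}$ modulo two;
\item $Y$ is a parity cube;
\item $Y$ is co-Eulerian and modular, and any three vertices pairwise at distance two have an odd number of common neighbours.
\end{enumerate}
\end{theorem}
\begin{proof}
The right side of \eqref{eq:triple} is the generating function for the copy in $Q_m$, computed one coordinate at a time. Thus (i) implies (ii) by Propositions~\ref{prop:finite} and~\ref{prop:rep}. Codegrees and numbers of medians are triple intersection numbers, so (ii) implies (iii). Clearly (iii) implies (iv).

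Assume (iv). By Lemma~\ref{lem:modular}, only \eqref{eq:flat} remains to be proved. We first check that
\begin{equation}\label{eq:local}
 |N_p(v)\cap N_q(v)|\equiv(p|q)_v\pmod2\qquad\text{if }\partial(p,v),\partial(q,v)\le2.
\end{equation}
If $(p|q)_v=0$, the set is empty. If $(p|q)_v=2$, then $p=q$ and the set is $N(p)\cap N(v)$. If $(p|q)_v=1$, then either one of $p,q$ is adjacent to $v$ and is the only element of the set, or $p,q,v$ are pairwise at distance two. In each case \eqref{eq:local} follows from (iv).

For arrows $xy$ and $vz$ define $\Theta(xy,vz)\in\F_2$ by
\[
 \Theta(xy,vz)=1_{N_x(v)}(z)+1_{N_y(v)}(z)
 \equiv\tfrac12\bigl(\partial(x,v)+\partial(y,z)-\partial(x,z)-\partial(y,v)\bigr).
\]
This is the indicator of the Djokovi\'c--Winkler relation \cite{HIK}, and the second expression shows that it is symmetric in the two arrows. If $xv$ is an edge, the first expression is $\delta_{xz}+(1+\delta_{vy})A_{yz}$, which equals $(P_{xv})_{zy}$. Therefore
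\[
 (P_{vb}P_{xv})_{cy}=\sum_{z\in N(v)}\Theta(xy,vz)\Theta(bc,vz)
 \equiv\sum_{p\in\{x,y\}}\ \sum_{q\in\{b,c\}}|N_p(v)\cap N_q(v)|.
\]
By \eqref{eq:local}, this is congruent to $(x|c)_v+(y|b)_v-(x|b)_v-(y|c)_v\equiv\Theta(xy,bc)$, which is independent of $v$.
\end{proof}

\begin{theorem}[Classification of flat geometries]\label{thm:main}
A flat QRG over $\F_2$ on a finite connected graph with at least two vertices and calculus $\Omega_{\min}$ is either an Eulerian geometry on a cycle, or the inner co-Eulerian geometry on $Y/\Gamma$ for a parity cube $Y$ and an admissible group $\Gamma$. Conversely, every such $Y/\Gamma$ is flat co-Eulerian. It determines $Y$ up to isomorphism and $\Gamma\cong\pi(Y/\Gamma)$ up to conjugacy in $\Aut(Y)$.
\end{theorem}
\begin{proof}
The two types were recalled in Section~2.1. If $G$ is flat co-Eulerian, so is $\widetilde G$ by Lemma~\ref{lem:cover}. Hence $\widetilde G$ is a parity cube by Theorem~\ref{thm:cube}, and $G=\widetilde G/\pi(G)$. Conversely, a parity cube $Y$ is bipartite, flat co-Eulerian and simply connected. By Lemma~\ref{lem:cover}(ii), $Y/\Gamma$ is flat co-Eulerian with universal cover $Y$ and deck group $\Gamma$. Uniqueness follows from that of the universal cover.
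\end{proof}

We define the \emph{dimension} of $Y/\Gamma$ to be that of $Y$.

\begin{remark}\label{rem:product}
Medians in a Cartesian product are computed in each factor. Thus $Y_1\square Y_2$ is a parity cube exactly when both factors are, and dimensions add. By the Sabidussi--Vizing theorem \cite{HIK}, a parity cube is uniquely a product of \emph{prime} ones, meaning those with no nontrivial factorisation. This is an analogue of the de Rham decomposition.
\end{remark}

\begin{proposition}\label{prop:size}
Let $Y$ be a parity cube of dimension $m$, and let $a_k$ count the vertices at distance $k$ from a given $x$. Then $a_k=a_{m-k}\equiv\binom mk\pmod2$, $a_1\ge m$ and $a_2\ge\binom m2$. A flat co-Eulerian graph of dimension $m$ has at least $1+\binom m2$ vertices.
\end{proposition}
\begin{proof}
The antipode gives $a_k=a_{m-k}$, and Theorem~\ref{thm:cube}(ii) gives the parity. Choose a geodesic $x=x_0,\ldots,x_m=\bar x$. The sets $N_{x_t}(x)$ increase with $t$ and have sizes congruent to $t$. For each $j\ge1$ there is therefore a vertex $p\in N_{x_j}(x)\setminus N_{x_{j-1}}(x)$, so $a_1\ge m$.

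For this $p$ and $t<j$ we have $\partial(p,x_t)=t+1$ and $(x_t|x_j)_p=t$. The sets $N_{x_t}(p)\cap N_{x_j}(p)$, $0\le t<j$, increase with $t$, and do so strictly by \eqref{eq:gromov}. For each $1\le i<j$, choose a vertex $z$ that first appears at $t=i$. Then $\partial(x,z)=2$, and the sequence $(z|x_t)_x$ increases exactly at $t=i$ and $t=j$. Different pairs $i<j$ thus give different vertices $z$.

Finally, $x$ and the vertices at distance two from it are pairwise at distance two or four. They lie in distinct orbits of any admissible group.
\end{proof}

\section{Dimension at most four}\label{sec:four}

For an $r\times r$ matrix $C$ over $\F_2$, let $Y(C)$ be the bipartite graph on $4r$ vertices $u_i^\epsilon,v_j^\eta$, where $1\le i,j\le r$ and $\epsilon,\eta\in\F_2$, with
\[
 u_i^\epsilon\sim v_j^\eta\iff\epsilon+\eta=C_{ij}.
\]
If $C$ is the adjacency matrix of a possibly disconnected graph $H$, let $T(H)$ be the graph on $2r$ vertices $(i,\epsilon)$ with
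\[
 (i,\epsilon)\sim(j,\eta)\iff\epsilon+\eta=1+C_{ij}.
\]
This is the usual double cover of $K_r$ attached to the switching class of $H$ \cite[\S1.5]{BCN}, with an edge added in each fibre. It contains $H$ as an induced subgraph. Note that $H$ is co-Eulerian with odd degrees exactly when $C^2=I$. Below, $M$ denotes a perfect matching.

\begin{theorem}\label{thm:four}
The flat co-Eulerian graphs of dimension $m\le4$ are precisely the following, where $r\ge4$ is even:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $K_2$ for $m=1$ and $C_4$ for $m=2$;
\item $K_{r,r}\setminus M$ and $K_r$ for $m=3$;
\item $Y(C)$ with $CC^T=I$, and $T(H)$ with $H$ co-Eulerian of order $r$ with odd degrees, for $m=4$.
\end{enumerate}
The graphs $K_r$ and $T(H)$ have $\pi(G)=\mathbb Z_2$, and the others are parity cubes.
\end{theorem}
\begin{proof}
We first find the parity cubes, using that $\bar x$ is the only vertex at distance $m$ from $x$. For $m=1,2$ each colour class has $m$ vertices, giving $K_2$ and $C_4$. For $m=3$, a vertex is adjacent to every vertex of the other class except its antipode. Thus $Y=K_{r,r}\setminus M$, and the degree $r-1$ is odd and at least three. Conversely this graph is modular, and two or three vertices in one class have $r-2$ or $r-3$ common neighbours. Theorem~\ref{thm:cube}(iv) applies.

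Let $m=4$. The degree $r$ is even and at least four. By \eqref{eq:antipode}, a vertex is adjacent to exactly one member of each antipodal pair in the other class. Hence $Y=Y(C)$ for some $C$. Choose an edge $xy$, and label $N(y)$ by the $u_i^1$ and $N(x)$ by the $v_j^0$, with $x=u_1^1$ and $y=v_1^0$. Then exchange the superscripts on $u_1$ and on $v_1$. Comparison with \eqref{eq:P} gives $C=P_{xy}$, which is orthogonal.

Conversely, let $C$ be orthogonal with rows $c_i$, and let $\one$ be the all-ones vector. Take vertices $u_i^\epsilon,u_k^{\epsilon'},u_l^{\epsilon''}$ with $i,k,l$ distinct, and put $a=1+\epsilon+\epsilon'$ and $b=1+\epsilon+\epsilon''$. The numbers of common neighbours of the first two and of all three reduce modulo two to
\begin{equation}\label{eq:rows}
 \langle c_i+c_k+a\one,\one\rangle,\qquad
 \langle c_i+c_k+a\one,\;c_i+c_l+b\one\rangle.
\end{equation}
These are $0$ and $1$, since $r$ is even and the rows are orthonormal. The same applies to the columns. In particular, two vertices of one class are at distance two, unless they differ only in the superscript, when they are at distance four and every vertex lies between them. It remains to find a median of $x,x',y$ when $\partial(x,x')=2$ and $y$ is in the other class. If $y$ is adjacent to $x$ or $x'$, one of the three is a median. Otherwise take a common neighbour of $x,x'$ that is not at distance four from $y$, which is possible as there are at least two. Thus Theorem~\ref{thm:cube}(iv) holds.

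We now find the quotients. For $m\le4$, a nonidentity element $\gamma$ of an admissible group moves every vertex a distance three. It exchanges the two classes, so the group has order two. For $m=3$, $\gamma$ is the antipode and the quotient is $K_r$.

For $m=4$, relabel so that $\gamma u_i^\epsilon=v_i^{\epsilon+1}$. The resulting $C$ is symmetric with zero diagonal, so it is the adjacency matrix of a graph $H$, and the quotient is $T(H)$. By exchanging superscripts on both $u_i$ and $v_i$ where necessary, we can arrange that $C_{1i}=1$ for all $i\ne1$. Then $c_1$ has odd weight. The expressions \eqref{eq:rows} must still be $0$ and $1$. The first shows that every row has odd weight, whence $\langle c_1,c_k\rangle=1+C_{k1}=0$ for $k\ne1$. The second, with $i=1$, then gives $\langle c_k,c_l\rangle=0$. Thus $C^2=I$. Conversely, for such an adjacency matrix $C$ the formula for $\gamma$ defines an admissible involution of $Y(C)$.
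\end{proof}

\begin{corollary}
Theorem~\ref{thm:four} contains all flat co-Eulerian graphs with fewer than sixteen vertices.
\end{corollary}
\begin{proof}
Proposition~\ref{prop:size} gives at least sixteen vertices when $m\ge6$. For $m=5$ it gives $|Y|\ge32$. No nonidentity element of an admissible group can then preserve the colour classes, so $|\Gamma|\le2$.
\end{proof}

This accounts for the six graphs found by computer in \cite[Figure~1]{Ma}. They are $C_4$, $K_{4,4}\setminus M$, $T(K_4)$, $K_{6,6}\setminus M$, $T(K_6)$ and $T(3K_2)$, the last being the graph $H_{12}$ there.

\begin{remark}
Every finite group $\Gamma$ is the fundamental group of a flat geometry. Let it act freely on a set of size $r=4|\Gamma|$, hence on $K_{r,r}\setminus M$, and then diagonally on the product of three copies. Each nonidentity element moves every vertex a distance six.
\end{remark}

\section{Prime parity cubes in higher dimensions}\label{sec:higher}

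One might expect every parity cube to be a product of those just found. The congruences in Theorem~\ref{thm:cube}(ii) show that this is false. Let $Y_0$ be a colour class of a parity cube $Y$, and define a bipartite graph $Y^\natural$ on $Y_0\times\F_2$ by
\[
 (y,0)\sim(y',1)\iff\partial(y,y')\le2.
\]
For $Y=Q_8$ this is the bipartite double of one of the graphs of Erd\H os and Pach. The proof of modularity below follows Pach's argument, as given in \cite[Lemma~7]{EL}.

\begin{theorem}\label{thm:halve}
If $Y$ is a parity cube of dimension $2m-2$ with $m\ge3$, then $Y^\natural$ is a prime parity cube of dimension $m$ and of the same order as $Y$.
\end{theorem}
\begin{proof}
The distance in $Y^\natural$ from $(y,j)$ to $(y',j')$ is the least integer $k\equiv j+j'\pmod2$ with $2k\ge\partial(y,y')$. The diameter is therefore $m$. We verify Theorem~\ref{thm:cube}(iv).

Take three vertices $(y_i,j_i)$ and write their mutual distances as $k_i+k_l$ with integers $k_i\ge0$. If $w\in Y_0$ has $\partial(w,y_i)\le2k_i$ for all $i$, then $(w,j_1+k_1)$ is a median. To find $w$, let $c$ be a median of $y_1,y_2,y_3$ in $Y$. Suppose first that $\partial(c,y_i)\le2k_i$ for all $i$. If $c\in Y_0$, take $w=c$. Otherwise these distances are odd, and any neighbour of $c$ will do. If instead $\partial(c,y_1)>2k_1$, say, take $w\in[y_1,c]$ at distance $2k_1$ from $y_1$. Then $\partial(w,y_l)=\partial(y_1,y_l)-2k_1\le2k_l$ for $l=2,3$. Thus $Y^\natural$ is modular.

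Next take two or three vertices of $Y_0$ with mutual distances in $\{2,4\}$. We need the parity of the number of vertices at distance $0$ or $2$ from all of them. By Theorem~\ref{thm:cube}(ii) we may count in $Q_{2m-2}$, whose vertices we write as subsets:
\[
\begin{array}{c|c|l|c}
 \text{distances}&\text{copy in the cube}&\text{vertices counted}&\text{number}\\ \hline
 2&1,\ 2&\text{singletons, and }12i\ (i\ge3)&4m-6\\
 4&\varnothing,\ 1234&\text{pairs in }1234&6\\
 2,2,2&1,\ 2,\ 3&\text{singletons, and }123&2m-1\\
 2,2,4&\varnothing,\ 12,\ 34&\varnothing,\ 13,\ 14,\ 23,\ 24&5\\
 2,4,4&1,\ 2,\ 345&3,\ 4,\ 5&3\\
 4,4,4&12,\ 34,\ 56&\varnothing&1
\end{array}
\]
The number is even for pairs and odd for triples, so $Y^\natural$ is a parity cube.

A nontrivial Cartesian product has a pair of vertices with exactly two common neighbours, and we check that $Y^\natural$ has none. If $\partial(y,y')=2$, choose $a\in N(y)\cap N(y')$. It has at least $2m-2\ge4$ neighbours, all within distance two of $y$ and $y'$. If $\partial(y,y')=4$, choose a geodesic $y,a,w,b,y'$. The set $N_{y'}(a)$ has odd size and contains $N(a)\cap N(b)$, so it has at least three elements. These are all at distance two from both $y$ and $y'$.
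\end{proof}

\begin{corollary}
For fixed $m\ge4$ and even $r\to\infty$, there are at least $2^{r^2/2-O(r\log r)}$ nonisomorphic prime parity cubes of dimension $m$ and order $4^{m-2}r$.
\end{corollary}
\begin{proof}
Apply the theorem to $Y=Y(C)\square Q_{2m-6}$. If $q,q'$ are adjacent in the cube, then $(u_i^\epsilon,q)$ and $(v_j^\eta,q')$ are within distance two exactly when $\epsilon+\eta=C_{ij}$. Different matrices $C$ thus give different graphs $Y^\natural$ on the same vertex set. There are $2^{r^2/2-O(r)}$ orthogonal $r\times r$ matrices over $\F_2$ \cite{MacW}, and we divide by $(4^{m-2}r)!$.
\end{proof}

\section{Flat geometries of odd order}

By \cite[Theorem~4.1]{Ma}, Conjecture~4.7 there amounts to saying that no flat co-Eulerian graph has odd order.

\begin{theorem}\label{thm:odd}
Suppose that $G=Y/\Gamma$ is flat co-Eulerian, of odd order $n$ and dimension $m$.
\begin{enumerate}[label=\textup{(\roman*)}]
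\item We have $8\mid m$, $m\ge16$ and $n\ge121$.
\item No Cartesian factor of $Y$ has dimension $1,2,3$ or $4$, or arises from Theorem~\ref{thm:halve}.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) A $\Gamma$-invariant symmetric relation on $Y$ defines a symmetric integer matrix on $G$, by counting the $\Gamma$-orbits of related pairs over each pair of vertices. As $\Gamma$ acts freely, its row sums are the degrees of the relation. A symmetric integer matrix with zero diagonal and odd row sums has even size.

Apply this to the relation $\partial(x,w)=k$ for $k=1,2,4$. The diagonal is zero by admissibility, and the row sums are congruent to $\binom mk$. These three binomial coefficients must be even, so $8\mid m$ by Lucas' theorem.

Suppose that $m=8$. The colour classes of the regular graph $Y$ have equal size, so $2+2a_2+a_4=2a_1+2a_3$. As $a_1,a_2,a_3$ are even, $a_4\equiv2\pmod4$. The antipode induces an involution of $G$, whose fixed set $\Phi$ has odd size. For $x$ over $\Phi$ there is a unique $\gamma\in\Gamma$ with $\gamma x=\bar x$, and $\gamma^2=1$. Put
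\[
 S(x)=\{w:\partial(x,w)=4,\ \gamma w=\bar w\}.
\]
The other vertices at distance four from $x$ fall into sets $\{w,\bar w,\gamma w,\gamma\bar w\}$ of size four, so $|S(x)|\equiv2\pmod4$. The relation $w\in S(x)$ on the vertices over $\Phi$ is symmetric and $\Gamma$-invariant. Its matrix has even entries, since $w$ and $\bar w$ belong to $S(x)$ together and lie over the same vertex. Half of this matrix is symmetric with zero diagonal and odd row sums, a contradiction. Thus $m\ge16$, and $n\ge121$ by Proposition~\ref{prop:size}.

(ii) Each such factor has an involution moving every vertex a distance $1$, $2$ or $4$. In dimensions $1,2,4$ use the antipode. On $K_{r,r}\setminus M$ use a fixed-point-free involution of the $r$ labels, and in Theorem~\ref{thm:halve} use $(y,j)\mapsto(y,j+1)$. Acting on this factor alone gives such an involution $\tau$ of $Y$.

Let $\Gamma_2$ be a Sylow 2-subgroup of $\Gamma$, and let $P$ be a Sylow 2-subgroup of $\Aut(Y)$ containing it. After conjugating $\tau$, we may assume that $\tau\in P$. The number of $\Gamma_2$-orbits on $Y$ is odd. Since $\Gamma_2$ acts freely, the number of them within each $P$-orbit is a power of two. Some $P$-orbit is therefore a single $\Gamma_2$-orbit. For $x$ in this orbit, $\tau x\in\Gamma x$, contradicting admissibility.
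\end{proof}

\section{Asymptotic counts}

As in \cite{Ma}, we count connections on one representative of each isomorphism class of connected graphs. By \cite[Proposition~6.1]{Ma}, there are $e_n\sim2^{\binom{n-1}2}/n!$ Eulerian classes of order $n$ and at most $2^{n^2/4+O(n)}$ co-Eulerian ones.

\subsection{The number of flat geometries}

\begin{proposition}\label{prop:many}
For $n\ge8$ divisible by four, there are at least $2^{n^2/16-n/2}/n!$ nonisomorphic flat co-Eulerian graphs of order $n$.
\end{proposition}
\begin{proof}
Put $n=4k$. There are $\prod_{i=1}^{k-1}(2^i+1)\ge2^{\binom k2}$ self-dual binary codes of length $2k$ \cite[Chapter~19]{MS}. For each, choose a $2k\times k$ matrix $X$ whose columns are a basis. Then $X^TX=0$ and $\one=Xs$ for some $s\ne0$. Let $S$ be symmetric and invertible with diagonal $s$. The matrix $XSX^T$ has square zero and diagonal $\one$, and it determines both the code and $S$. Thus $C=I+XSX^T$ is an adjacency matrix with $C^2=I$.

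The $2^{\binom k2}$ matrices $R^TR$ with $R$ upper unitriangular are distinct, symmetric and invertible, and have nonzero diagonal. The action $S\mapsto g^TSg$ of $\mathrm{GL}_k(\F_2)$ is transitive on nonzero diagonals, so there are at least $2^{\binom k2-k}$ choices of $S$. We obtain at least $2^{k^2-2k}$ labelled graphs $H$, and as many labelled graphs $T(H)$. These are flat by Theorem~\ref{thm:four}.
\end{proof}

\subsection{The number of all geometries}
Let $d^*(G)$ count the classes of edges of $G$ lying in triangles, under the equivalence generated by belonging to a common triangle. An Eulerian graph has $2^{d(G)}$ QLCs of Eulerian type, of which $2^{d^*(G)}$ are $*$-preserving, where $d^*\le d\le2d^*$ \cite[Theorems~3.5 and~3.8]{Ma}. We also use that $d=d^*=1$ for almost all connected Eulerian classes, and that there are $o(e_n)$ QLCs of co-Eulerian type \cite[Theorem~6.3 and Proposition~6.2]{Ma}.

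\begin{theorem}\label{thm:star}
For every $u>1$, the means of $u^{d(G)}$ and $u^{d^*(G)}$ over connected Eulerian classes of order $n$ tend to $u$. Hence the number of QLCs and the number of $*$-preserving QLCs are both asymptotic to $2e_n$.
\end{theorem}
\begin{proof}
It suffices to show that the mean of $u^{d^*}$ is bounded in $n$ for every $u$. The Cauchy--Schwarz inequality then makes the exceptional classes negligible in both means. Let $\E$ denote expectation over labelled graphs with even degrees. The mean in question is at most $(1+o(1))\E[|\Aut(G)|u^{d^*}]$. By Cauchy--Schwarz again, it is enough to bound $\E|\Aut(G)|^2$, and $\E u^{d^*}$ for every $u$.

A permutation moving $k\ge2$ vertices is an automorphism with probability at most $2^{k-k(2n-k-2)/4}\le2^{-k(n-6)/4}$ \cite[proof of Proposition~6.1]{Ma}. At most $n^k$ permutations move $k$ or fewer vertices. Sorting pairs of permutations by the larger support gives
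\[
 \E|\Aut(G)|^2\le1+2\sum_{k\ge2}n^{2k}2^{-k(n-6)/4}=1+o(1).
\]

The edges avoiding any one fixed vertex are present independently with probability $1/2$. Call a pair of vertices \emph{thin} if its codegree is less than $n/10$, and let $\nu$ be the largest number of disjoint thin pairs. Given $j\le n/5$ disjoint pairs, discard one further vertex. For large $n$ at least $n/2$ vertices remain, and each is a common neighbour of each pair independently with probability $1/4$. Chernoff's bound gives a constant $c>0$ with
\[
 \Pr(\nu\ge j)\le(n^2e^{-cn})^j\qquad(j\le n/5).
\]
It also shows that, except with probability $e^{-\Omega(n^2)}$, every set of $\lceil n/10\rceil$ vertices spans at least $n^2/1000$ edges.

Suppose that $G$ has this last property. The class of an edge $xy$ that is not thin contains all edges within $N(x)\cap N(y)$, so there are at most $500$ such classes. Any other class contains a triangle of thin edges. The $2\nu$ vertices of a largest disjoint family meet every thin pair, so they span an edge of this triangle. Hence $d^*\le500+2\nu^2$. Choose $0<\eta\le1/5$ with $u^{2\eta}\le e^{c/2}$. The contribution to $\E u^{d^*}$ of these graphs with $\nu\le\eta n$ is at most
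\[
 u^{500}\sum_{j\ge0}(n^2e^{-cn/2})^j=O(1).
\]

The remaining graphs have total probability $e^{-\Omega(n^2)}$, so it is enough to know that $d^*(G)=o(n^2)$ uniformly. Choose one triangle from each class. In their union, every edge lies in exactly one triangle. Such a graph has $o(n^2)$ edges by the theorem of Ruzsa and Szemer\'edi \cite{RS}.
\end{proof}

By Proposition~\ref{prop:many} and Theorem~\ref{thm:star}, the fraction of $*$-preserving QLCs that are flat is at least $2^{-7n^2/16}$ for all large $n$ divisible by four. At these orders it is therefore far above the reference curve $2^{-n^2/2+O(n\log n)}$ drawn from the small cases in \cite[Section~6.1]{Ma}.

\end{document}
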